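\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pf}{\medskip\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\sE}{{\cal E}}
\newcommand{\sG}{{\cal G}}
\newcommand{\sL}{{\cal L}}
\newcommand{\sT}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Non-existence of finite-point criteria for subcritical
Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a kernel of $\sigma$-positive type on a compact metric space
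carrying a probability measure $\mu$. We show that no family of
integrability conditions on the values of $K$ at finitely many points can
replace Kahane's conjectured criterion for the subcriticality of Gaussian
multiplicative chaos, even if $\mu$ may be changed to an equivalent measure.
Such conditions cannot locate the square of the critical parameter within any
factor less than $2$. Conditions built from iterated integrals in a bounded
number of variables fail as well. For $p>1$, they decide whether the chaos is
bounded in $L^p$ if and only if $p$ is an integer.
\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Ka}, gives a meaning
to the exponential of a Gaussian field that is too rough to be defined
pointwise. It is a basic object in models of turbulence and in Liouville
quantum gravity. Accounts of the theory and its applications can be found in
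\cite{BP, RV}.

Suppose that $T$ is a compact metric space and $\mu$ is a Borel probability
measure on $T$. A kernel $K:T\times T\to[0,\infty]$ is of
{\it $\sigma$-positive type} if $K=\sum_{j\ge1}K_j$, where each $K_j$ is
continuous, non-negative and positive semidefinite. Take independent, jointly
measurable, centered Gaussian fields $X_j$ with covariances $K_j$. Then
\begin{equation}\label{e:M}
M_n:=\int_T\exp\Big(\sum_{j\le n}\big(X_j(t)-\tfrac12K_j(t,t)\big)\Big)\mu(dt)
\end{equation}
is a non-negative martingale. Its limit $M$ is the total mass of the chaos.
The kernel $K$ is called {\it subcritical} if $\E[M]=1$, and {\it degenerate}
if $M=0$ a.s. Its critical parameter is
$$
\gamma_c(K):=\sup\{\gamma\ge0:\ \gamma^2K \hbox{ is subcritical}\}.
$$
One would like to recognize subcriticality from $K$ and $\mu$. Since
$\sup_n\E[M_n^2]=\iint e^K\,d\mu\,d\mu$, the finiteness of this integral is
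sufficient. Kahane's conjecture, in the formulation of
\cite[Section 1.5]{Sh}, asserts that $K$ is subcritical if and only if
\begin{equation}\label{e:Kahane}
\iint e^{K(s,t)/2}\,\mu'(ds)\,\mu'(dt)<\infty
\qquad\hbox{for some measure } \mu' \hbox{ equivalent to } \mu .
\end{equation}

The exponent $1/2$ is suggested by logarithmic kernels in ${\mathbb R}^d$,
for which $\gamma_c^2=2d$ when $\mu$ is Lebesgue measure; see \cite{Ka}, and
\cite{Be} for other reference measures. For general kernels the conjecture was
disproved by Sato and Tamashiro \cite{ST}. They showed that, for any $\eps>0$,
the integrability of $e^{(1-\eps)K}$ does not imply subcriticality. In the
other direction, Shamov \cite[Corollary 20]{Sh} proved that a subcritical
kernel has all polynomial moments with respect to some equivalent measure. He
posed the problem of finding a correct replacement for \eqref{e:Kahane}; see
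\cite[Section 1.5]{Sh}. Two-point exponential integrals are also a standard
tool in the closely related problem of detecting a random shift of a Gaussian
vector \cite{ABDL}. In that setting they have recently been shown in
\cite[Theorem 2]{Ad} to capture the difficulty of the problem up to a constant
rescaling of the shifts.

These results leave many candidates for an exact criterion. One could change
the integrand in \eqref{e:Kahane}, use three or more points, or iterate the
integrals, as is done in potential-theoretic and spectral conditions. We prove
in this paper that Shamov's problem has a negative answer for two classes of
conditions that formalize these possibilities.

The first class consists of the {\it energy tests}
$$
\int_{T^k}\Phi\big((K(t_i,t_j))_{i<j}\big)\,\mu'(dt_1)\cdots\mu'(dt_k)<\infty
\qquad\hbox{for some } \mu' \hbox{ equivalent to } \mu,
$$
with arbitrary $k\ge2$ and $\Phi\ge0$. We construct translation-invariant
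kernels on the Cantor group for which $\gamma_c^2$ takes every value in
$[1,2]$, although all increasing energy tests, of all orders, give the same
answers on them. We deduce that no family of energy tests, increasing or not,
determines $\gamma_c^2$ within a factor less than $2$; see Theorems
\ref{T:4.1} and \ref{T:4.2}.

The second class consists of the conditions that can be written with $k$
variables, the kernel $K$, Borel operations and integration against $\mu$.
Integrals may be nested to any depth, and their exact values may be used. For
every $k$ we construct a subcritical kernel and a degenerate kernel on which
all such expressions coincide (Theorem \ref{T:4.3}). The same construction
shows that the boundedness of \eqref{e:M} in $L^p$, $p>1$, has a criterion in
this class exactly when $p$ is an integer (Theorem \ref{T:4.4}).

All our kernels are sums of independent finite blocks, so subcriticality is
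decided by Kakutani's theorem. The first construction uses sparse random
shifts with independent coordinates, in the spirit of \cite{ST}, and the
computation of its critical parameter is a variant of that of the sparse
detection boundary in \cite{In, DJ}. The new step is to hide such a kernel
behind a second one, whose $k$-point distributions absorb those of the first
under convolution. This rests on a convolution inequality of the type studied
in \cite{CNW}. The second construction places a Gaussian field on the parity
structures of Cai, F\"urer and Immerman \cite{CFI}, and compares them by means
of Hella's bijective game \cite{He}. We show that the entropy of the partition
function detects the parity.

The problem in \cite{Sh} does not specify which conditions are admissible, so
any negative answer is relative to a class. Our theorems do not exclude a
criterion that uses the exact values of integrals of unbounded order, or one
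that combines a condition of the second class with a change of reference
measure. We do not give a criterion of either kind.

Here is the plan of the paper. Section \ref{S:2} defines the two classes of
conditions and recalls two classical theorems. Section \ref{S:3} constructs
the blocks and contains the estimates. The main theorems are stated and proved
in Section \ref{S:4}, and Section \ref{S:5} discusses some particular
conditions.

\section{Energy tests and finite-variable invariants}\label{S:2}

By a {\it triple} we mean $(T,\mu,K)$ as in the Introduction. We often denote
it by $K$ alone. By \cite{Ka}, the law of $M$ does not depend on the
decomposition of $K$. For $p>1$, we say that $K$ is {\it $L^p$-bounded} if
$\sup_n\E[M_n^p]<\infty$. This is equivalent to $\E[M]=1$ and
$\E[M^p]<\infty$, so it too depends only on the triple.

For $k\ge2$, let $P_k^K$ be the law of the array
$(K(t_i,t_j))_{1\le i<j\le k}$ when $t_1,\dots,t_k$ are independent with law
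$\mu$. Fubini's theorem and monotone convergence give
\begin{equation}\label{e:moment}
\sup_n\E[M_n^k]=\int\exp\Big(\sum_{i<j}q_{ij}\Big)P_k^K(dq).
\end{equation}

\begin{defn}\label{D:2.1}
An energy test of order $k\ge 2$ is a Borel function
$\Phi:[0,\infty]^{\binom k2}\to[0,\infty]$. It is increasing if it is
non-decreasing in each coordinate. A triple passes the test if there is a
finite measure $\mu'$ equivalent to $\mu$ such that
$$
\int_{T^k}\Phi\big((K(t_i,t_j))_{i<j}\big)\,d(\mu')^{\otimes k}<\infty .
$$
\end{defn}

\begin{defn}\label{D:2.2}
Let $\sL_k$ be the smallest class of expressions in the variables
$t_1,\dots,t_k$ with the following properties.
\begin{description}
\item{\rm (i)} $K(t_i,t_j)\in\sL_k$ for $1\le i,j\le k$.
\item{\rm (ii)} If $f_1,f_2,\ldots\in\sL_k$ and
$\Psi:[0,\infty]^{\bN}\to[0,\infty]$ is Borel, then
$\Psi(f_1,f_2,\ldots)\in\sL_k$.
\item{\rm (iii)} If $f\in\sL_k$ and $1\le i\le k$, then
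$\int f\,\mu(dt_i)\in\sL_k$.
\end{description}
On a given triple, each $f\in\sL_k$ defines a Borel function
$T^k\to[0,\infty]$. The numbers $\int f\,d\mu^{\otimes k}$, $f\in\sL_k$, are
the $k$-variable invariants of the triple. Two triples are $k$-equivalent if
all their $k$-variable invariants agree.
\end{defn}

A variable that has been integrated out may be used again. Clearly,
$k$-equivalent triples have the same law $P_k^K$. Further invariants are listed
in Example 5.3.

Call a triple {\it homogeneous} if the Borel automorphisms of $T$ that
preserve $\mu$ and $K$ act transitively. For such triples, changing the
reference measure does not affect energy tests.

\begin{lemma}\label{L:2.3}
A homogeneous triple passes a test $\Phi$ of order $k$ if and only if
$\int\Phi\,dP_k^K<\infty$.
\end{lemma}

\pf Let $\mu'$ be a finite measure equivalent to $\mu$. Choose $c>0$ so that
$S:=\{d\mu'/d\mu\ge c\}$ has $\mu(S^c)\le1/(2k)$. By homogeneity, the
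conditional law of the array $q=(K(t_i,t_j))_{i<j}$ given $t_l=t$ does not
depend on $t$. Thus $q$ is independent of each single $t_l$, and for every
Borel set $B$,
$$
\mu^{\otimes k}(q\in B,\ t_1,\dots,t_k\in S)\ge(1-k\mu(S^c))P_k^K(B)
\ge\tfrac12P_k^K(B).
$$
Hence $\int\Phi(q)\,d(\mu')^{\otimes k}\ge\frac12c^k\int\Phi\,dP_k^K$. For the
converse, take $\mu'=\mu$. \qed

In particular, when a homogeneous triple is subjected to a family of tests, it
is immaterial whether $\mu'$ is allowed to depend on the test.

For a positive random variable $W$ with mean one, put
$$
h(W):=\E\big[(\sqrt W-1)^2\big]=2\big(1-\E[\sqrt W]\big).
$$
We will use the following two known results.

\begin{thm}\label{T:2.4} {\rm (Kakutani \cite{Kk})}
Let $W_1,W_2,\ldots$ be independent positive random variables with mean one.
The martingale $W_1\cdots W_n$ converges in $L^1$ if $\sum_jh(W_j)<\infty$,
and converges to $0$ a.s.\ otherwise.
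\end{thm}

\begin{thm}\label{T:2.5}
{\rm (von Bahr and Esseen \cite{vBE} for $p\le2$; Rosenthal \cite{Ro} for $p>2$)}
For each $p>1$ there is a constant $c_p$ with the following property. If $W$
is the average of $N$ independent copies of a positive random variable $\xi$
with mean one, then
$$
\E[|W-1|^p]\le c_p\Big(N^{1-p}\,\E[\xi^p]
+\one_{\{p>2\}}\big(N^{-1}\E[\xi^2]\big)^{p/2}\Big).
$$
\end{thm}

\section{Direct sums of finite blocks}\label{S:3}

A {\it block} is a finite set $F$, with its uniform probability measure,
together with a non-negative positive semidefinite kernel $Q$ on $F$. Its
{\it partition function} at $\gamma>0$ is
$$
\frac1{|F|}\sum_{x\in F}\exp\Big(\gamma X(x)-\frac{\gamma^2}2Q(x,x)\Big),
$$
where $X$ is a centered Gaussian vector with covariance $Q$. We use two
operations.

The {\it direct sum} of countably many blocks $(F_\ell,Q_\ell)$ is the space
$\prod_\ell F_\ell$, with the product measure and the kernel
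$K(s,t)=\sum_\ell Q_\ell(s_\ell,t_\ell)$. This kernel is of $\sigma$-positive
type. For $\gamma^2K$, the martingale \eqref{e:M} is the product of the
independent partition functions $W_\ell$ of the blocks. By Theorem
\ref{T:2.4},
\begin{equation}\label{e:dich}
\gamma^2K \hbox{ is subcritical if } \sum_\ell h(W_\ell)<\infty,
\hbox{ and degenerate otherwise.}
\end{equation}

The {\it $N$-fold dilution} of $(F,Q)$ is the block $\{1,\dots,N\}\times F$
with kernel $\one_{\{u=u'\}}Q(x,x')$. Its partition function is the average of
$N$ independent copies of that of $(F,Q)$. Both operations preserve
homogeneity.

\begin{lemma}\label{L:3.1}
Let $W$ be the average of $N$ independent copies of a positive random variable
$\xi$ with mean one.
\begin{description}
\item{\rm (i)} For every $\theta\in[0,1]$,
$\ h(W)\le8N^{-\theta}\,\E[\xi^{1+\theta}]$.
\item{\rm (ii)} Suppose that $\xi=e^{\sqrt v\,g-v/2}$, where $g$ is standard
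normal and $v\ge2\log2$. Put $\eta=e^{\sqrt v\,g+v/2}$. Then
$$
h(W)\ge\frac1{64}\,\E\Big[\frac\eta{N+\eta}\Big]\ge\frac1{128}\,\bP(\eta\ge N).
$$
\end{description}
\end{lemma}

\pf Denote the copies by $\xi_1,\dots,\xi_N$.

(i) Put $W'=N^{-1}\sum_i\xi_i\one_{\{\xi_i\le N\}}$, $b=\E[\xi;\xi>N]\le1$ and
$w=N^{-1}\E[\xi^2;\xi\le N]$. We have
$$
(\sqrt W-1)^2\le2(\sqrt W-\sqrt{W'})^2+2(\sqrt{W'}-1)^2
\le2(W-W')+2(W'-1)^2 .
$$
Therefore
$$
h(W)\le2b+2(w+b^2)\le4(b+w)\le8\,\E\Big[\frac{\xi^2}{N+\xi}\Big].
$$
Now use $x/(1+x)\le x^\theta$ with $x=\xi/N$.

(ii) Let $S=N^{-1}\sum_{i\ge2}\xi_i$ and $f(x)=\E[\sqrt{x/N+S}\,]$. The
centered variables $f(\xi_i)-\E[f(\xi_i)]$ are the projections of $\sqrt W$
onto mutually orthogonal subspaces of $L^2$. By Bessel's inequality,
$$
h(W)\ge\Var(\sqrt W)\ge N\,\Var(f(\xi)).
$$
If $x\ge2$ and $y\le1$, then Jensen's inequality and $\E[S]\le1$ give
$$
f(x)-f(y)\ge\E\Big[\frac{(x-y)/N}{2\sqrt{x/N+S}}\Big]
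\ge\frac{x}{4\sqrt{N(N+x)}} .
$$
Note that $\bP(\xi\le1)\ge1/2$, and that
$\Var(f(\xi))=\frac12\E[(f(\xi)-f(\xi'))^2]$ for an independent copy $\xi'$.
It follows that
$$
h(W)\ge\frac1{32}\,\E\Big[\frac{\xi^2}{N+\xi};\ \xi\ge2\Big]
=\frac1{32}\,\E\Big[\frac\eta{N+\eta};\ \eta\ge2\Big],
$$
because $\eta$ has the size-biased law of $\xi$. The function $x/(N+x)$ is
increasing and $\bP(\eta\ge2)\ge1/2$. So the last expectation is at least
$\frac12\E[\eta/(N+\eta)]$. \qed

We turn to the first construction. A {\it layer with weight $a$ and $N$
colors} is the block with $|F|=N$ and $Q(x,y)=a\one_{\{x=y\}}$. Lemma
\ref{L:3.1} applies to its partition function with $v=\gamma^2a$ and
$\E[\xi^{1+\theta}]=e^{\theta(1+\theta)v/2}$. We always take $N$ to be a power
of $2$ and identify $F$ with a power of $\bZ/2\bZ$. An infinite direct sum of
layers is then a translation-invariant kernel on the Cantor group
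$(\bZ/2\bZ)^{\bN}$, with Haar measure as reference measure.

For $n\ge1$, let $w_n$ be the power of $2$ with $n^2\le w_n<2n^2$, and put
$w_0=1$. For $n\ge0$, set
$$
a_n=n\log2,\qquad N_n=2^nw_n .
$$
Let $K^0$ be the direct sum of the {\it basic layers}. These are indexed by
pairs $(n,j)$ with $n,j\ge1$, and layer $(n,j)$ has weight $a_n$ and $2^jN_n$
colors.

For $\theta\in(0,1]$, define
\begin{equation}\label{e:param}
s_\theta=\frac2{1+2\theta-\theta^2},\qquad
\kappa=\frac{\theta^2s_\theta}2,\qquad m_n=2^{\lceil\kappa n\rceil},
\qquad\hbox{so that}\quad 1+\kappa=\Big(\theta+\frac12\Big)s_\theta .
\end{equation}
Let $D\ge1$ be a power of $2$. For each $n\ge1$, take $m_n$ {\it extra layers}
with weight $a_n$ and $Dm_nN_n$ colors. Let $K^{\theta,D}$ be the direct sum
of all the basic and extra layers.

\begin{lemma}\label{L:3.2}
The kernel $\gamma^2K^0$ is subcritical for $\gamma^2<2$ and degenerate for
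$\gamma^2>2$. The kernel $\gamma^2K^{\theta,D}$ is subcritical for
$\gamma^2<s_\theta$ and degenerate for $\gamma^2>s_\theta$.
\end{lemma}

\pf Write $s=\gamma^2$. We examine the series in \eqref{e:dich}.

If $s<2$, choose $\vartheta\in(0,1]$ with $(1+\vartheta)s<2$. By Lemma
\ref{L:3.1}(i), the basic layer $(n,j)$ contributes at most
$$
8\cdot2^{-j\vartheta}\,2^{-n\vartheta(1-(1+\vartheta)s/2)},
$$
which is summable in $(n,j)$. If $s>2$, then for the layers $(n,1)$ the
probability in Lemma \ref{L:3.1}(ii) tends to $1$, so the series diverges.
This proves the first assertion.

Since $s_\theta<2$, it remains to consider the extra layers. By Lemma
\ref{L:3.1}(i) and \eqref{e:param}, those of weight $a_n$ together contribute
at most
$$
8\,m_n^{1-\theta}\,2^{-n\theta}\,2^{n\theta(1+\theta)s/2}
\le16\cdot2^{n\theta(1+\theta)(s-s_\theta)/2}.
$$
This is summable if $s<s_\theta$. On the other hand,
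$\log(Dm_nN_n)=(1+\kappa+o(1))a_n$. Lemma \ref{L:3.1}(ii) and the Gaussian
tail asymptotics show that the same layers contribute at least
$$
\exp\big((\kappa-J(s)+o(1))a_n\big),\qquad\hbox{where}\quad
J(s)=\frac{\big((1+\kappa-s/2)^+\big)^2}{2s}.
$$
By \eqref{e:param}, $J(s_\theta)=\kappa>0$. Hence $J(s)<\kappa$ for
$s>s_\theta$, and the series diverges. \qed

Although the extra layers change the critical parameter, they have little
effect on the laws $P_k$.

\begin{lemma}\label{L:3.3}
For every $k\ge2$ there is a constant $C_k$, independent of $\theta$ and $D$,
such that, as measures,
$$
(1-C_k/D)\,P_k^{K^0}\le P_k^{K^{\theta,D}}\le(1+C_k/D)\,P_k^{K^0}.
$$
\end{lemma}

\pf All constants in this proof depend only on $k$. Let $\Pi$ be the set of
partitions of $\{1,\dots,k\}$ other than the partition into singletons. For
$\pi\in\Pi$ with $|\pi|$ classes, put $r(\pi)=k-|\pi|\ge1$. Let $e_\pi$ be the
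array whose $(i,j)$ entry, $i<j$, is $1$ if $i$ and $j$ lie in the same class
and $0$ otherwise. Define the finite measures
$$
\rho_\pi=\sum_{n\ge0}N_n^{-r(\pi)}\delta_{a_ne_\pi},\qquad\pi\in\Pi,
$$
and let $\rho$ be the convolution of all of them. Since $N_0=1$, we have
$\rho\ge\rho_\pi\ge\delta_0$.

For $0\le i\le n/2$ we have $w_n\le8w_{n-i}$. Thus for $r\ge1$,
$$
\sum_{i=0}^n\Big(\frac{N_n}{N_iN_{n-i}}\Big)^r
=\sum_{i=0}^n\Big(\frac{w_n}{w_iw_{n-i}}\Big)^r
\le2\cdot8^r\sum_{i\ge0}w_i^{-r}\le6\cdot8^r .
$$
So $\rho_\pi*\rho_\pi\le6\cdot8^{r(\pi)}\rho_\pi$, and consequently
\begin{equation}\label{e:conv}
\rho*\rho\le c_0\,\rho .
\end{equation}

In each layer, the colors of $t_1,\dots,t_k$ induce a partition of
$\{1,\dots,k\}$, and different layers induce independent partitions. Call a
layer {\it active} if its partition belongs to $\Pi$. A layer with $N$ colors
induces $\pi$ with probability $N(N-1)\cdots(N-|\pi|+1)/N^k$. This is at most
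$N^{-r(\pi)}$, and is at least $2^{-k}N^{-r(\pi)}$ if $N\ge2k$. The layer is
active with probability at most $\binom k2/N$. The sum of $1/N$ over all our
layers is finite, so a.s.\ only finitely many are active.

To a layer $\ell$ with weight $a$ and $N$ colors, attach the measure
$\nu_\ell=\sum_{\pi\in\Pi}N^{-r(\pi)}\delta_{ae_\pi}$. Suppose that a
collection of our layers satisfies $\sum_\ell\nu_\ell\le\tau\rho$, and let $P$
be the law of its total contribution to the array. Summing over the possible
finite sets of active layers and using \eqref{e:conv}, we get
\begin{equation}\label{e:upper}
P\le\delta_0+\sum_{i\ge1}\frac{(\tau\rho)^{*i}}{i!}
\le\delta_0+\tau e^{c_0\tau}\rho .
\end{equation}
For the basic layers we may take $\tau=|\Pi|$, because
$\sum_{j\ge1}(2^jN_n)^{-r}\le N_n^{-r}$. For the extra layers we may take
$\tau=|\Pi|/D$, because $m_n(Dm_nN_n)^{-r}\le N_n^{-r}/D$.

Call a basic layer {\it large} if it has at least $2k$ colors, and {\it small}
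otherwise. There are only finitely many small layers. Let $P_{\rm s}$,
$P_{\rm l}$ and $P_{\rm e}$ be the laws of the contributions of the small,
large and extra layers, so that
\begin{equation}\label{e:factor}
P_k^{K^0}=P_{\rm s}*P_{\rm l},\qquad
P_k^{K^{\theta,D}}=P_k^{K^0}*P_{\rm e}.
\end{equation}
By \eqref{e:upper},
\begin{equation}\label{e:two}
P_{\rm l}\le c_1\rho,\qquad P_{\rm e}\le\delta_0+c_1D^{-1}\rho .
\end{equation}

We claim that, for some $c_2>0$,
\begin{equation}\label{e:lower}
P_{\rm l}\ge c_2\,\rho .
\end{equation}
Choose distinct integers $j(\pi)$, $\pi\in\Pi$, with $2^{j(\pi)}\ge2k$. Given
non-negative integers $(n_\pi)_{\pi\in\Pi}$, consider the following event: the
layer $(n_\pi,j(\pi))$ induces $\pi$ for each $\pi$ with $n_\pi\ge1$, and no
other large layer is active. These events are disjoint for different
$(n_\pi)$. On such an event the large layers contribute
$\sum_\pi a_{n_\pi}e_\pi$. Each large layer is inactive with positive
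probability, and the probabilities of being active are summable. Hence no
large layer is active with some probability $c_3>0$. Our event therefore has
probability at least
$$
c_3\prod_{\pi:\,n_\pi\ge1}2^{-k}\big(2^{j(\pi)}N_{n_\pi}\big)^{-r(\pi)}
\ge c_2\prod_{\pi\in\Pi}N_{n_\pi}^{-r(\pi)} .
$$
Summing over $(n_\pi)$ proves \eqref{e:lower}.

It follows from \eqref{e:conv}, \eqref{e:two} and \eqref{e:lower} that
$$
P_{\rm l}*P_{\rm e}\le P_{\rm l}+\frac{c_0c_1^2}D\,\rho
\le\Big(1+\frac{c_0c_1^2}{c_2D}\Big)P_{\rm l}.
$$
Convolving with $P_{\rm s}$ gives the upper bound of the lemma. The lower
bound follows from \eqref{e:factor} and
$$
P_{\rm e}(\{0\})\ge1-\binom k2\sum_{n\ge1}\frac1{DN_n}\ge1-\binom k2\frac1D .
$$
\qed

The second construction relies on the following form of the bijective game of
\cite{He}. For $x\in F^k$ and $y\in F$, let $x^{i\to y}$ be $x$ with its $i$th
entry replaced by $y$. We say that two blocks $(F,Q)$ and $(F',Q')$ are
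{\it $k$-linked} if there is a non-empty relation $\sim$ between $F^k$ and
$(F')^k$ such that, whenever $x\sim x'$,
\begin{description}
\item{(a)} $Q(x_i,x_j)=Q'(x_i',x_j')$ for all $i,j$;
\item{(b)} for each $i$ there is a bijection $\beta:F\to F'$ with
$x^{i\to y}\sim(x')^{i\to\beta(y)}$ for all $y\in F$.
\end{description}
Isomorphic blocks are $k$-linked for every $k$.

\begin{lemma}\label{L:3.4}
Dilutions and finite direct sums preserve the property of being $k$-linked. If
$(F_\ell,Q_\ell)$ and $(F_\ell',Q_\ell')$ are $k$-linked for every $\ell\ge1$,
then the two infinite direct sums are $k$-equivalent.
\end{lemma}

\pf For dilutions, relate $((u_i,x_i))_{i\le k}$ to $((u_i,x_i'))_{i\le k}$
when $x\sim x'$, and use the bijections $(u,y)\mapsto(u,\beta(y))$.

For direct sums, finite or infinite, relate two $k$-tuples when they are
related in every coordinate $\ell$. This relation is non-empty and satisfies
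(a). It satisfies (b) with $\beta$ the product of the coordinate bijections,
which is a measure-preserving homeomorphism.

Consider the expressions in $\sL_k$ that take equal values on every pair of
related tuples. By (a), they include $K(t_i,t_j)$. They are closed under Borel
operations. By (b) and the change of variables $\beta$, they are closed under
integration in $t_i$. So they exhaust $\sL_k$. Each invariant
$\int f\,d\mu^{\otimes k}$ is itself an expression in $\sL_k$, which defines a
constant function. Evaluating it on one pair of related tuples finishes the
proof. \qed

We now describe the blocks, whose underlying sets are a version of the
structures in \cite{CFI}. Let $d\ge3$ be odd, and let $(V,\sE)$ be the
complete graph on $d$ vertices. Write $\sE(v)$ for the set of edges at $v$.
For $\sigma\in\{0,1\}$, put
$$
F_\sigma=\Big\{(v,x):\ v\in V,\ x\in(\bZ/2\bZ)^{\sE(v)},\
\sum_{e\in\sE(v)}x_e=\sigma\Big\},
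$$
$$
Q_\sigma\big((v,x),(u,y)\big)=\#\{e\in\sE(v)\cap\sE(u):\ x_e=y_e\}.
$$
This is the covariance of $X(v,x)=\sum_{e\in\sE(v)}g_{e,x_e}$, where the
$g_{e,0}$ and $g_{e,1}$, $e\in\sE$, are independent standard normal variables.
We call $(F_\sigma,Q_\sigma)$ the {\it parity blocks of size $d$}, and denote
their partition functions by $Z_\sigma=Z_\sigma(\gamma)$.

\begin{lemma}\label{L:3.5}
The two parity blocks of size $d$ have the same cardinality and are
homogeneous. They are $k$-linked if $k<d$.
\end{lemma}

\pf Both sets have $d\,2^{d-2}$ points. For $z\in(\bZ/2\bZ)^{\sE}$, put
$$
\partial z(v)=\sum_{e\in\sE(v)}z_e,\qquad\tau_z(v,x)=(v,x+z|_{\sE(v)}).
$$
Applying the same $\tau_z$ to two points does not change the number of common
edges on which they agree. If $\partial z=0$, then $\tau_z$ is therefore an
automorphism of each parity block. Permutations of $V$ also induce
automorphisms. Two points of $F_\sigma$ over the same vertex $v$ differ by a
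vector with an even number of ones. Such a vector is the restriction to
$\sE(v)$ of a sum of indicators of triangles through $v$, and this sum $z$ has
$\partial z=0$. So the blocks are homogeneous.

Let $k<d$. For $p\in F_0^k$ and $p'\in F_1^k$, declare $p\sim p'$ if there are
$z\in(\bZ/2\bZ)^{\sE}$ and $o\in V$ such that
$$
\partial z=\one_{V\setminus\{o\}},\qquad
\hbox{no } p_i \hbox{ lies over } o,\qquad
p_i'=\tau_z(p_i)\ \hbox{ for all } i .
$$
The relation is non-empty, since $d-1$ is even and $z$ can be the indicator of
a perfect matching of $V\setminus\{o\}$. Property (a) is clear.

To check (b), fix $p\sim p'$ with witness $(z,o)$, and fix $i$. As $k<d$, there
is a vertex $o'\ne o$ over which no $p_j$ with $j\ne i$ lies. Let $z'$ be
obtained from $z$ by changing its value on the edge $oo'$. Then
$\partial z'=\one_{V\setminus\{o'\}}$, and $\tau_{z'}(p_j)=\tau_z(p_j)$ for
$j\ne i$. Define $\beta=\tau_z$ on the points over vertices other than $o$, and
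$\beta=\tau_{z'}$ on the points over $o$. This is a bijection from $F_0$ to
$F_1$. The relation $p^{i\to y}\sim(p')^{i\to\beta(y)}$ is witnessed by
$(z',o')$ if $y$ lies over $o$, and by $(z,o)$ otherwise. \qed

\begin{lemma}\label{L:3.6}
For every $\gamma>0$,
$$
\E[Z_0\log Z_0]<\E[Z_1\log Z_1].
$$
Moreover, $\E[Z_0^p]\ne\E[Z_1^p]$ for every non-integer $p\in(1,d)$.
\end{lemma}

\pf Put $\xi_{e,i}=\exp(\gamma g_{e,i}-\gamma^2/2)$,
$U_e=(\xi_{e,0}+\xi_{e,1})/2$ and $S_e=(\xi_{e,0}-\xi_{e,1})/2$. The indicator
of the parity constraint is $\frac12(1+(-1)^{\sigma+\sum_ex_e})$. Hence
$$
Z_\sigma=A+(-1)^\sigma B,\qquad\hbox{where}\quad
A=\frac1d\sum_{v\in V}\prod_{e\in\sE(v)}U_e,\quad
B=\frac1d\sum_{v\in V}\prod_{e\in\sE(v)}S_e .
$$
Since $|S_e|<U_e$, we have $|B|<A$. Let $\sG$ be the $\sigma$-field generated
by the $U_e$ and $|S_e|$. Given $\sG$, the signs of the $S_e$ are independent
and uniform, as one sees by exchanging $g_{e,0}$ and $g_{e,1}$.

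Let $m$ be odd. Then $B^m$ is a linear combination, with positive
coefficients, of the monomials $\prod_{uv\in\sE}S_{uv}^{c_u+c_v}$, where the
$c_v$ are non-negative integers with sum $m$. The conditional mean of such a
monomial is a.s.\ positive if all the $c_v$ have the same parity, and is zero
otherwise. As $m$ is odd, the common parity must be odd. Thus, for odd $m$,
\begin{equation}\label{e:odd}
\E[B^m\,|\,\sG]=0\ \hbox{ if } m<d,\qquad
\E[B^m\,|\,\sG]>0\ \hbox{ a.s.\ if } m\ge d .
\end{equation}

Let $\varphi(x)=x\log x$ or $\varphi(x)=x^p$. Its Taylor series at $A$
converges on $(0,2A)$. Conditioning on $\sG$ is here a finite average, so we
may do it term by term. By \eqref{e:odd},
$$
\E[\varphi(Z_0)-\varphi(Z_1)\,|\,\sG]
=2\sum_{m\ge d,\ m\ {\rm odd}}\frac{\varphi^{(m)}(A)}{m!}\,\E[B^m\,|\,\sG].
$$
For $x\log x$, all the derivatives that occur are negative. For $x^p$ they are
$p(p-1)\cdots(p-m+1)A^{p-m}$. These are non-zero because $p$ is not an integer.
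They have a common sign because $(p-m)(p-m-1)>0$ for $m\ge d>p$. Both
$\varphi(Z_0)$ and $\varphi(Z_1)$ are integrable, and the lemma follows on
taking expectations. \qed

It remains to amplify these differences. Given a block $(F,Q)$ and integers
$R\ge1$ and $b\ge2$, let its {\it $j$th amplification} be the $b^j$-fold
dilution of the direct sum of $jR$ copies of $(F,Q)$. The next lemma is an
elementary analogue of the criteria of Kahane and Peyri\`ere \cite{KP} for
cascades.

\begin{lemma}\label{L:3.7}
Fix $\gamma>0$. Let $Z$ be the partition function of a block, and let $W_j$ be
that of its $j$th amplification.
\begin{description}
\item{\rm (i)} If $R\,\E[Z\log Z]<\log b$, then $\sum_jh(W_j)<\infty$. If
$R\,\E[Z\log Z]>\log b$, then $h(W_j)\to2$.
\item{\rm (ii)} Let $p>1$. The product $\prod_j\E[W_j^p]$ is finite if
$R\log\E[Z^p]<(p-1)\log b$, and infinite if $R\log\E[Z^p]>(p-1)\log b$.
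\end{description}
\end{lemma}

\pf The variable $W_j$ is the average of $b^j$ independent copies of a product
of $jR$ independent copies of $Z$. The function
$$
\Lambda(\theta)=R\log\E[Z^{1+\theta}]-\theta\log b,\qquad\theta>-1,
$$
is smooth and convex, with $\Lambda(0)=0$ and
$\Lambda'(0)=R\,\E[Z\log Z]-\log b$.

(i) If $\Lambda'(0)<0$, choose $\theta\in(0,1)$ with $\Lambda(\theta)<0$. Lemma
\ref{L:3.1}(i) gives $h(W_j)\le8e^{j\Lambda(\theta)}$. If $\Lambda'(0)>0$,
choose $\theta\in(0,1/2)$ with $\Lambda(-\theta)<0$. The subadditivity of
$x^{1-\theta}$ gives $\E[W_j^{1-\theta}]\le e^{j\Lambda(-\theta)}\to0$. Hence
$\E[\sqrt{W_j}]\to0$.

(ii) The superadditivity of $x^p$ gives $\E[W_j^p]\ge e^{j\Lambda(p-1)}$, which
settles the case $\Lambda(p-1)>0$. If $\Lambda(p-1)<0$, then $\Lambda<0$ on
$(0,p-1]$ by convexity. By Theorem \ref{T:2.5},
$$
\E[|W_j-1|^p]\le c_p\big(e^{j\Lambda(p-1)}+\one_{\{p>2\}}e^{jp\Lambda(1)/2}\big).
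$$
So $\|W_j\|_p-1$ decays geometrically, and the product is finite. \qed

\section{Non-existence of finite-point criteria}\label{S:4}

We first treat energy tests.

\begin{thm}\label{T:4.1}
On the Cantor group with its Haar measure, there is a translation-invariant
kernel $K^0$ of $\sigma$-positive type with $\gamma_c(K^0)^2=2$, and there are
constants $C_k$, with the following property. For every $s\in[1,2)$ and
$\eps>0$ there is a translation-invariant kernel $K'$ of $\sigma$-positive
type such that $\gamma_c(K')^2=s$ and
\begin{equation}\label{e:main}
(1-C_k\eps)\,P_k^{K^0}\le P_k^{K'}\le(1+C_k\eps)\,P_k^{K^0}
\qquad\hbox{for all } k\ge2 .
\end{equation}
Both kernels are subcritical below their critical parameters and degenerate
above them. Moreover, for every $\gamma>0$:
\begin{description}
\item{\rm (i)} $\gamma^2K'$ passes every energy test that $\gamma^2K^0$ passes;
\item{\rm (ii)} the two kernels pass the same increasing energy tests, of all
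orders;
\item{\rm (iii)} they pass the same energy tests of order $k$ whenever
$C_k\eps<1$.
\end{description}
\end{thm}

\pf The map $\theta\mapsto s_\theta$ sends $(0,1]$ onto $[1,2)$. Take
$K'=K^{\theta,D}$ with $s_\theta=s$ and $D\ge1/\eps$. The statements on
critical parameters follow from Lemma \ref{L:3.2}, and \eqref{e:main} from
Lemma \ref{L:3.3}. The inequalities \eqref{e:main} are preserved when both
kernels are multiplied by $\gamma^2$. The triples are homogeneous, so Lemma
\ref{L:2.3} gives (i) and (iii).

By \eqref{e:factor}, $P_k^{K'}$ is the convolution of $P_k^{K^0}$ with a
probability measure on non-negative arrays. Hence, for increasing $\Phi$,
$$
\int\Phi(\gamma^2q)\,P_k^{K^0}(dq)\le\int\Phi(\gamma^2q)\,P_k^{K'}(dq).
$$
Together with (i) and Lemma \ref{L:2.3}, this proves (ii). \qed

By (ii), even a complete list of which increasing energies converge and which
diverge does not determine $\gamma_c$. The next theorem, with $c=1$, says that
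\eqref{e:Kahane} cannot be replaced by any family of energy tests.

\begin{thm}\label{T:4.2}
Let $1\le c<2$. There is no family $\sT$ of energy tests, of any cardinality
and of any orders, such that both of the following hold for all
translation-invariant kernels $K$ of $\sigma$-positive type on the Cantor
group.
\begin{description}
\item{\rm (i)} If $K$ passes all tests in $\sT$, then $K$ is subcritical.
\item{\rm (ii)} If $cK$ is subcritical, then $K$ passes all tests in $\sT$.
\end{description}
\end{thm}

\pf Suppose that $\sT$ is such a family. Take $K'$ from Theorem \ref{T:4.1}
with $s=1$, and choose $1<\gamma^2<2/c$. The kernel $c\gamma^2K^0$ is
subcritical, so $\gamma^2K^0$ passes all tests in $\sT$. By Theorem
\ref{T:4.1}(i), so does $\gamma^2K'$. But $\gamma^2K'$ is degenerate, which
contradicts (i). \qed

We next allow iterated integrals, and the use of their exact values.

\begin{thm}\label{T:4.3}
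\begin{description}
\item{\rm (i)} For every $k\ge2$ there are two $k$-equivalent homogeneous
triples $K$ and $K'$ such that $K$ is subcritical, $K'$ is degenerate, and
$\gamma_c(K')<1<\gamma_c(K)$.
\item{\rm (ii)} There are a subcritical homogeneous triple $(T,\mu,K)$ and a
degenerate homogeneous triple $(T',\mu',K')$ with the following property. For
every $k\ge2$ there is a kernel $K'_k$ of $\sigma$-positive type on $T'$,
obtained by adding a bounded function to $K'$, such that $(T',\mu',K_k')$ is
$k$-equivalent to $(T,\mu,K)$.
\end{description}
\end{thm}

\pf (i) Take the parity blocks of some odd size $d>k$, and put
$\psi_\sigma(\gamma)=\E[Z_\sigma(\gamma)\log Z_\sigma(\gamma)]$. These
functions are non-negative, and they are continuous by dominated convergence.
They are also non-decreasing. Indeed, for $\gamma'<\gamma$ we can realize
$\gamma X$ as $\gamma'X'+(\gamma^2-\gamma'^2)^{1/2}X''$, with independent
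copies $X'$ and $X''$ of $X$, and apply Jensen's inequality conditionally on
$X'$.

By Lemma \ref{L:3.6}, we can choose $R$ with $R(\psi_1(1)-\psi_0(1))>\log2$.
There is then a power $b\ge2$ of $2$ such that
\begin{equation}\label{e:gap}
R\,\psi_0(1)<\log b<R\,\psi_1(1).
\end{equation}
Let $K$ be the direct sum of all amplifications of $(F_0,Q_0)$, and let $K'$
be that of all amplifications of $(F_1,Q_1)$. By Lemmas \ref{L:3.4} and
\ref{L:3.5}, these triples are homogeneous and $k$-equivalent. By
\eqref{e:gap}, there is $\delta\in(0,1)$ such that
$$
R\,\psi_0(\gamma)<\log b\ \hbox{ for }\gamma\le1+\delta,\qquad
R\,\psi_1(\gamma)>\log b\ \hbox{ for }\gamma\ge1-\delta .
$$
The conclusion follows from Lemma \ref{L:3.7}(i) and \eqref{e:dich}.

(ii) For each $\ell\ge1$, take the parity blocks of size $2\ell+1$, and choose
$R$ and $b$ for them as in \eqref{e:gap}. By Lemma \ref{L:3.7}(i), there is
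$j=j(\ell)\ge\ell$ such that the partition functions at $\gamma=1$ of their
$j$th amplifications satisfy $h\le2^{-\ell}$ for $\sigma=0$ and $h\ge1$ for
$\sigma=1$. Denote these amplifications by ${\cal B}_\ell$ and
${\cal B}_\ell'$, respectively. Let $K$ and $K'$ be the direct sums of the
${\cal B}_\ell$ and of the ${\cal B}_\ell'$. They are homogeneous. By
\eqref{e:dich}, $K$ is subcritical and $K'$ is degenerate.

Fix $k$. For each of the finitely many $\ell$ with $2\ell+1\le k$, replace the
kernel of ${\cal B}_\ell'$ by that of ${\cal B}_\ell$, transported by any
bijection between the underlying sets. This changes $K'$ by a bounded
function. Now all corresponding blocks are $k$-linked, so Lemma \ref{L:3.4}
applies. \qed

Part (ii) concerns criteria with infinitely many clauses. Suppose that each
clause depends only on the $k$-variable invariants for some $k$, which may
vary with the clause, and is unaffected by bounded changes of the kernel. Then
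every clause has the same truth value for $K$ and $K'$. So no combination of
such clauses characterizes subcriticality.

\begin{thm}\label{T:4.4}
Let $p>1$. There is an integer $k$ such that the $L^p$-boundedness of every
triple is determined by its $k$-variable invariants if and only if $p$ is an
integer. The same holds within the class of homogeneous triples.
\end{thm}

\pf If $p$ is an integer, then $k=p$ works by \eqref{e:moment}.

Suppose that $p$ is not an integer, and fix $k$. Take the parity blocks of
some odd size $d>\max\{k,p\}$, and let $\gamma=1$. By Lemma \ref{L:3.6}, the
non-negative numbers $\log\E[Z_0^p]$ and $\log\E[Z_1^p]$ are different. For
large $R$ there is therefore a power $b\ge2$ of $2$ such that $(p-1)\log b$
lies strictly between $R\log\E[Z_0^p]$ and $R\log\E[Z_1^p]$. For each parity
block, form the direct sum of all its amplifications. The two triples are
homogeneous and $k$-equivalent. For each of them,
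$\E[M_n^p]=\prod_{j\le n}\E[W_j^p]$. By Lemma \ref{L:3.7}(ii), exactly one of
them is $L^p$-bounded. \qed

\section{Examples}\label{S:5}

We end by looking at three familiar kinds of conditions.

\bigskip

\noindent{\bf Example 5.1 (Integer moments)}
Let $K$ be $K^0$ or any $K^{\theta,D}$, and let $k\ge2$ be an integer. We
claim that
\begin{equation}\label{e:replica}
\gamma^2K \hbox{ is } L^k\hbox{-bounded}\quad\hbox{if and only if}\quad
\gamma^2\le2/k .
\end{equation}
By \eqref{e:moment}, Lemma \ref{L:2.3} and Theorem \ref{T:4.1}(ii), it suffices
to treat $K^0$. The measure $P_{\rm s}$ has finite support, and $P_{\rm l}$ is
comparable to $\rho$ by \eqref{e:two} and \eqref{e:lower}. So $\gamma^2K^0$ is
$L^k$-bounded if and only if
$$
\sum_{n\ge0}w_n^{-r(\pi)}\,2^{n(\gamma^2u(\pi)-r(\pi))}<\infty
\qquad\hbox{for all }\pi\in\Pi,
$$
where $u(\pi)$ is the number of pairs that lie in a common class of $\pi$.
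This means that $\gamma^2u(\pi)\le r(\pi)$ for all $\pi$. Since
$u(\pi)\le k\,r(\pi)/2$, with equality for the partition with one class,
\eqref{e:replica} follows.

Formally setting $k=1$ in \eqref{e:replica}, as in the replica method, predicts
$\gamma_c^2=2$. This is correct for $K^0$. For the kernels $K^{\theta,D}$, the
true value ranges over all of $[1,2)$.

\bigskip

\noindent{\bf Example 5.2 (Two-point energies)}
The result of \cite{ST} quoted in the Introduction concerns the tests
$\Phi(x)=e^{(1-\eps)x}$. Layers show that no test of smaller order than $e^x$
is sufficient for subcriticality.

\begin{lemma}\label{L:5.1}
Let $\Phi:[0,\infty)\to[0,\infty)$ be a Borel function with
$e^{-x}\Phi(x)\to0$ as $x\to\infty$. There is a degenerate
translation-invariant kernel $K$ of $\sigma$-positive type on the Cantor
group, finite almost everywhere, such that $\iint\Phi(K)\,d\mu\,d\mu<\infty$.
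\end{lemma}

\pf Choose integer multiples $v_n\ge2n$ of $\log2$ such that
$\Phi(x)\le e^{-2n}e^x$ for $x\ge v_n$. For each $n\ge1$, take $e^{v_n}$
layers with weight $v_n$ and $N=e^{2v_n}$ colors. Let $K$ be the direct sum of
all these layers. By Lemma \ref{L:3.1}(ii), each layer of the $n$th group
satisfies
$$
h(W)\ge\frac{\E[\eta;\ \eta\le N]}{128N}
=\frac{e^{v_n}}{128N}\,\bP\Big(\sqrt{v_n}\,g+\frac{3v_n}2\le2v_n\Big)
\ge\frac{e^{-v_n}}{256}.
$$
Thus each group contributes at least $1/256$ to the series in \eqref{e:dich},
and $K$ is degenerate.

Let $Y_n$ be the contribution of the $n$th group to $K(s,t)$, for independent
$s$ and $t$ with law $\mu$. The $Y_n$ are independent, and
$$
\bP(Y_n\ne0)\le e^{-v_n},\qquad
\E[e^{Y_n}]=\big(1+(e^{v_n}-1)e^{-2v_n}\big)^{e^{v_n}}\le e .
$$
Almost surely, only finitely many $Y_n$ are non-zero. If $Y_n$ is the last of
them, then $K(s,t)=Y_1+\cdots+Y_n\ge v_n$. Hence
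$$
\iint\Phi(K)\,d\mu\,d\mu\le\Phi(0)+\sum_{n\ge1}e^{-2n}\,\E[e^{Y_1+\cdots+Y_n}]
\le\Phi(0)+\sum_{n\ge1}e^{-n}<\infty .
$$
\qed

\noindent{\bf Example 5.3 (Potentials and spectra)}
Let $\Phi\ge0$ be Borel. The potential $\int\Phi(K(t_1,t_2))\,\mu(dt_2)$ belongs
to $\sL_2$. Its moments are $2$-variable invariants, and so is its essential
supremum, being the limit of its $L^n$ norms. The kernels
$$
G_1(t_1,t_2)=\Phi(K(t_1,t_2)),\qquad
G_{n+1}(t_1,t_2)=\int G_n(t_1,t_3)\,\Phi(K(t_3,t_2))\,\mu(dt_3)
$$
all belong to $\sL_3$, since this class is invariant under permutations of the
variables. If the integral operator with kernel $\Phi(K)$ is
Hilbert--Schmidt, then the numbers $\iint G_nG_1\,d\mu\,d\mu$ are the traces of
its powers of order at least $2$, and they determine its non-zero eigenvalues.
Take $k\ge3$ in Theorem \ref{T:4.3}(i). We obtain a subcritical kernel and a
degenerate kernel for which, simultaneously for all such $\Phi$, these
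operators have the same non-zero eigenvalues with the same multiplicities.

\end{document}
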